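\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{caveat*}{Caveat}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\CFD}{\widehat{CFD}}

\title{Wrapped Fukaya categories of symmetric products and curved strands algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the wrapped Fukaya category of the symmetric product of a surface with boundary, over the integers and for an arbitrary, possibly empty, set of stops. It is described by the cobar construction of a curved strands algebra in which strands may wind around circles. We determine exactly when the fully wrapped category vanishes. We also show that the bordered invariant $\CFD$ extends uniquely to the curved algebra, for boundaries of every genus.
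\end{abstract}

\maketitle

\section{Introduction}

Auroux \cite{Au1,Au2} identified the strands algebra of bordered Heegaard-Floer homology \cite{LOT1} with the endomorphism algebra of a set of generators for a partially wrapped Fukaya category of the symmetric product of a surface. The generators are products of arcs. The computation is done mod $2$, and it assumes that every region cut out by the arcs contains a stop. That assumption prevents holomorphic discs from covering the regions, and it never holds in the fully wrapped category. In this paper we remove it, and we work over the integers.

\subsection{Fukaya categories of symmetric products}

Let $F$ be a compact connected oriented surface with non-empty boundary, $Z\subset\partial F$ a finite and possibly empty set of stops, and $k\ge1$. The ground ring $R$ is $\Z$ or a field. We write $\W(\Sym^k F,Z)$ for the $\Z/2$-graded wrapped Fukaya category of $\Sym^kF$ stopped at $Z\times\Sym^{k-1}F$, enlarged by twisted complexes and direct summands.

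A collection $\alpha=\{\alpha_1,\dots,\alpha_n\}$ of disjoint properly embedded arcs avoiding $Z$ is \emph{full} if it cuts $F$ into discs, each containing at most one stop. For a $k$-element subset $s\subseteq\{1,\dots,n\}$, put $D_s=D_s(\alpha)=\prod_{i\in s}\alpha_i$. The dual graph $\Gamma$ of a full collection has a vertex for each disc and an edge for each arc. We call a vertex \emph{open} if its disc contains no stop. The half-edges at a vertex are the sides of the disc, and we order them against its boundary orientation. The order is cyclic at an open vertex, and linear, starting from the stop, at any other vertex.

In Section \ref{s:alg} we attach to $\Gamma$ a differential algebra $B$ of diagrams with $k$ strands. Strands move forward among the half-edges at a vertex, and may wind around open vertices. The algebra $B$ has a central element $w$, the sum of all diagrams in which one strand makes one full turn and the others stay still. Let $C$ be the cobar construction of the curved algebra $(B,w)$. It is freely generated over the idempotents $1_s$ by elements $x_b$, one for each non-idempotent diagram $b$, and mod $2$ its differential is
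\begin{equation}\label{eq:d}
dx_b=\sum_{b'b''=b}x_{b'}x_{b''}+\sum_{c}\langle\partial c,b\rangle\,x_c+\langle w,b\rangle\,1_{s(b)}.
\end{equation}
Here $\langle\,\cdot\,,b\rangle$ is the coefficient of $b$, and $1_{s(b)}$ is the initial idempotent of $b$. Over $\Z$ the signs are given by an explicit rule, which depends on a bilinear form $Q$ on $(\Z/2)^n$.

\begin{thm}\label{thm:main}
Let $\alpha$ be any non-empty full collection of arcs on $(F,Z)$. For a suitable $Q$ there is a quasi-isomorphism of $A_\infty$-algebras
$$\bigoplus_{s,t}\hom_{\W(\Sym^kF,Z)}(D_t,D_s)\simeq C,$$
under which $\hom(D_t,D_s)$ corresponds to $1_sC1_t$. Consequently $\W(\Sym^kF,Z)$ is equivalent to the category of perfect $C$-modules.
\end{thm}

Every collection of disjoint arcs can be enlarged to a full one, so this computes the $A_\infty$-algebra of every decorated surface in the sense of \cite{Au2}. When no vertex is open and $R=\Z/2$, it is the Koszul dual form of \cite[Theorem 1.2]{Au1}. The form $Q$ plays no role in characteristic $2$.

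\begin{thm}\label{thm:vanish}
Suppose $F$ has genus $g$ and $\nu$ boundary components, and put $n=2g+\nu-1$. Over $\Z$ or $\Z/2$, the fully wrapped category $\W(\Sym^kF,\emptyset)$ is zero if and only if $k>n$, or $k=n$ and $g\ge1$.
\end{thm}

For $k=n$ the middle homology of $\Sym^kF$ is non-zero, so in that case the vanishing is not due to subcriticality.

Several cases of Theorem \ref{thm:main} have been treated before, in other forms. For $k=1$ there is the $A_\infty$-model of Haiden, Katzarkov and Kontsevich \cite{HKK}, and $C$ is the algebra which Ekholm and Ng \cite{EN} associate to $1$-handles. For $k>1$, explicit computations in genus $0$ are due to Dyckerhoff, Jasso and Lekili \cite{DJL}, Lekili and Polishchuk \cite{LP1,LP2}, and Ozsv\'ath and Szab\'o \cite{OS}. The closest general result is that of Shende and Zhou \cite{SZ}. They prove a gluing theorem, which presents these categories as iterated colimits for every $(F,Z)$; they do not compute the endomorphism algebras. One can also obtain a model by forming a Drinfeld quotient of the strands algebra, as in the stop removal sequences of \cite{DJL}. What we prove is that this quotient has the closed form \eqref{eq:d}, in which the auxiliary stops no longer appear.

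Strands on circles, and their relation to affine nil Hecke algebras, were developed by Manion and Rouquier \cite{MR}. Central elements such as $w$ appear in Lam's work \cite{La}. The idea of describing wrapped Floer cohomology by a cobar construction comes from Ekholm and Lekili \cite{EL}. Our sign rule adapts Gallais's use of the spin extension of the symmetric group \cite{Ga}; for other treatments of signs, see \cite{Kh,KP,AM}.

\subsection{Curved type $D$ structures and $\CFD$}

A $C$-module is the same thing as a type $D$ structure over $B$ with curvature $w$. Choose a linear order refining the cyclic order at each open vertex. The diagrams which do not wind past the resulting cuts span an ordinary strands algebra $A\subset B$. For a vertex $v$ and a set $t$ of $k-1$ edges, let $E_{v,t}$ be the right $A$-module spanned by the half-edges at $v$ whose edges are not in $t$, with Reeb chords acting in the obvious way (see \S\ref{ss:E}). The algebraic core of the paper is the following statement.

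\begin{thm}\label{thm:extend}
A type $D$ structure $V$ over $A$ extends to a curved type $D$ structure over $(B,w)$ if and only if $E_{v,t}\boxtimes V$ is acyclic for all open vertices $v$ and all $t$. The extension is unique up to isomorphism. For any two curved type $D$ structures, the restriction map $\Mor_B(V,V')\to\Mor_A(V,V')$ is a quasi-isomorphism.
\end{thm}

A pointed matched circle is a graph $\Gamma$ with one vertex, and opening that vertex allows strands to cross the base point.

\begin{thm}\label{thm:CFD}
Let $Y$ be a bordered $3$-manifold with connected boundary of genus $g\ge1$. Over $\Z/2$, the type $D$ structure $\CFD(Y)$ extends to a curved type $D$ structure over $(B,w)$, uniquely up to isomorphism. For two such manifolds with the same parametrized boundary, the complex $\Mor_B$ between the extensions computes $\widehat{HF}(-Y_1\cup Y_2)$.
\end{thm}

In genus $1$, extendability is due to Hanselman, Rasmussen and Watson \cite{HRW}, and underlies their immersed curve invariants. See also \cite{KWZ,LOT3}.

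\begin{caveat*}
Theorems \ref{thm:main} and \ref{thm:vanish} use two results from the literature, stated in \S\ref{ss:input}: Auroux's theorems on generators and on arcs with a stop in every region, and stop removal. We take them in the form used in \cite{DJL} and do not revisit their analytic foundations, parts of which are only sketched in \cite{Au1,Au2}. Theorems \ref{thm:extend} and \ref{thm:CFD} do not depend on them. We do not determine which form $Q$ occurs in Theorem \ref{thm:main}; it is the algebraic counterpart of a choice of background class in $H^2(\Sym^kF;\Z/2)$. Closed surfaces are not treated.
\end{caveat*}

\section{The curved strands algebra}\label{s:alg}

\subsection{Strand diagrams}

Let $\Gamma$ be a graph with edges $1,\dots,n$ and a set of open vertices. Number the half-edges at each vertex $v$ by $1,\dots,m_v$. A \emph{position} at $v$ is an integer $p$. It represents the half-edge $p\bmod m_v$, whose edge we denote by $e(p)$. A \emph{strand} at $v$ is a pair of positions $(p,p')$ with $p\le p'$, up to simultaneous translation by $m_v$. Its length is $p'-p$, and its \emph{winding number} is $\lceil p'/m_v\rceil-\lceil p/m_v\rceil$. We require the winding number to be zero unless $v$ is open. A strand is \emph{horizontal} if $p=p'$ and \emph{moving} otherwise.

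A \emph{section} is a set of half-edges lying on distinct edges. A \emph{pure diagram} $f:S\to T$ is a set of $k$ strands whose initial and final half-edges form $k$-element sections $S$ and $T$. A \emph{crossing} is a pair of representatives $(p,p')$, $(q,q')$ of strands at one vertex with $p<q$ and $p'>q'$, again up to simultaneous translation. Its \emph{resolution} replaces them by $(p,q')$ and $(q,p')$.

Mod $2$, the product $ff'$ is the concatenation (first $f$, then $f'$) if the sections match and the numbers of crossings add, and is zero otherwise. The differential $\partial f$ is the sum of those resolutions which lower the number of crossings by exactly one. These rules define a differential algebra; see \cite[\S3]{LOT1} and \cite{MR}. Once $S$ and $T$ are fixed, $f$ can be viewed as an element of a product of symmetric groups and extended affine symmetric groups. The number of crossings is then its Coxeter length, and the terms of $\partial f$ are the elements that it covers in the Bruhat order. Note that both strands produced by a resolution are moving.

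A \emph{diagram} $b$ consists of moving strands together with a set of \emph{dotted} edges. It stands for the sum of the pure diagrams obtained by placing a horizontal strand on one of the two halves of each dotted edge. The number of crossings on a horizontal strand is the number of times that other strands pass it. This number is additive under concatenation, and is preserved by resolutions of other crossings. Hence the location of a horizontal strand does not affect which products and resolutions are allowed, and the diagrams span a differential subalgebra $B$. We write $s(b)$ and $t(b)$ for the sets of initial and final edges of $b$, including the dotted ones. The diagram with dotted edges $s$ and no moving strands is the idempotent $1_s$.

The algebra $B$ is graded by total length, and also by total winding number: $B=\bigoplus_{j\ge0}B_j$. Each $B_j$ has finite rank, and $A=B_0$ is the usual strands algebra \cite{LOT1,Za}. For a half-edge $p$ at an open vertex, let $\tau_p$ denote a pure diagram made of the strand $(p,p+m_v)$ and $k-1$ horizontal strands. The sum of all such diagrams is $w\in B_1$. The pair $(B,w)$ depends only on the cyclic orders at the open vertices.

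\subsection{Signs}\label{ss:signs}

Orient the edges. For a set $s$ of $k$ edges, identify $\R^s$ with $\R^k$ using the order of the edges. If $e(p)\in s$, let $u_p\in\R^s$ be the basis vector of $e(p)$ when $p$ is the head of that edge, and its negative when $p$ is the tail. A pure diagram $f$ defines an element $\sigma_f\in O(k)$, acting on the right, which takes $u_p$ to $u_{p'}$ for each strand $(p,p')$. We grade $f$ by $(-1)^{|f|}=\det\sigma_f$.

Let $\Pin(k)$ be the double cover of $O(k)$ generated by the unit vectors in the Clifford algebra with $u^2=|u|^2$. A unit vector covers the corresponding reflection. If $\tilde\sigma$ lifts $\sigma$, then
\begin{equation}\label{eq:pin}
u\,\tilde\sigma=\det(\sigma)\,\tilde\sigma\,(u\sigma).
\end{equation}
Put $r_{pq}=(u_p-u_q)/\sqrt2$. For a section $S$, let $\pi S\in(\Z/2)^n$ record the edges whose heads belong to $S$, and put $[f]=\pi S+\pi T$. Neither $\sigma_f$ nor $[f]$ depends on the locations of the horizontal strands.

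Fix a bilinear form $Q$ on $(\Z/2)^n$. Over $\Z$ we take as generators the pairs $(f,\tilde\sigma)$, with $\tilde\sigma$ a lift of $\sigma_f$, subject to $(f,-\tilde\sigma)=-(f,\tilde\sigma)$. We set
\begin{align*}
(f,\tilde\sigma)(f',\tilde\sigma')&=(-1)^{Q([f],[f'])}\,(ff',\tilde\sigma\tilde\sigma'),\\
\partial(f,\tilde\sigma)&=\sum\,(f_{pq},\,r_{pq}\tilde\sigma).
\end{align*}
The sum runs over the same resolutions $f_{pq}$ as before, where $p<q$ are the initial positions of the two strands. Idempotents and the terms of $w$ are given the lift $1$. For every other diagram we fix a lift arbitrarily.

\begin{prop}
These rules make $B$ a $\Z/2$-graded differential algebra, in which $w$ is even, closed and central.
\end{prop}

\begin{proof}
It suffices to work with pure diagrams. We may take $Q=0$, because $[f]$ is additive in products, unchanged by resolutions, and zero for $\tau_p$. Associativity is clear.

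Consider a term of $\partial f\cdot f'+(-1)^{|f|}f\cdot\partial f'$. It is obtained from the concatenation of $f$ and $f'$ by exchanging the ends of a pair of strand representatives. By \eqref{eq:pin} it carries the lift $r_{pq}\tilde\sigma\tilde\sigma'$, where $p,q$ are their initial positions and the strand from $p$ is the lower one just before the crossing in question. Different pairs give different diagrams, and a pair crosses at most once in $f$ and at most once in $f'$. If $ff'\ne0$, no pair crosses twice, and the mod $2$ Leibniz rule shows that we obtain exactly $\partial(ff')$. If $ff'=0$, the mod $2$ rule shows that the terms occur in pairs, coming from two crossings of the same strands. Their lifts involve $r_{pq}$ and $r_{qp}=-r_{pq}$, so they cancel. This proves the Leibniz rule.

The same argument applies if we also allow strands with $p>p'$. In that larger algebra every pure diagram is a product of diagrams with at most one crossing. The derivation $\partial^2$ vanishes on these, so $\partial^2=0$.

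The moving strand of $\tau_p$ crosses each other strand at its vertex exactly once. If $(p,p')$ is a strand of $f$, then $\tau_pf$ and $f\tau_{p'}$ have the same concatenation, the same total number of crossings and the same lift. Thus $w$ is central. Resolving $\tau_p$ at a horizontal strand $q$ gives the same diagram as resolving $\tau_q$ at $p$, with the opposite lift. Thus $\partial w=0$.
\end{proof}

\subsection{The algebra $C$}

\begin{defn}
Let $C$ be freely generated over the idempotents $1_s$ by elements $x_b\in1_{s(b)}C1_{t(b)}$ of degree $|b|+1$, one for each non-idempotent diagram. Put $\delta=\sum_b b\otimes x_b$. The differential $d$ of $C$ is defined by
\begin{equation}\label{eq:MC}
\mathbf d\delta+\delta^2=w\otimes1,\qquad \mathbf d=\partial\otimes1+1\otimes d,
\end{equation}
with the Koszul sign rule. We write $C_0\subset C$ for the subalgebra generated by the $x_b$ with $b\in A$.
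\end{defn}

Comparing coefficients in \eqref{eq:MC} gives \eqref{eq:d}, with signs. Applying $\mathbf d$ gives $\mathbf d^2\delta=\delta w-w\delta=0$, so $d^2=0$. There are finitely many diagrams of each length, and $\partial$ either undots an edge or removes a crossing between moving strands. So the generators can be ordered in such a way that $dx_b$ involves only earlier ones.

\section{Extending type $D$ structures}\label{s:extend}

\subsection{Modules and morphisms}

Modules will be free over $R$; every differential $C$-module is quasi-isomorphic to such a module. Given families of complexes $V=(V_s)$ and $V'=(V'_s)$, put
$$\Mor_B(V,V')=\prod_b\, b\otimes\Hom_R(V_{s(b)},V'_{t(b)}),$$
where $b$ runs over all diagrams. We compose from left to right. A \emph{curved type $D$ structure} on $V$ is an odd element $\delta_V\in\Mor_B(V,V)$, without idempotent terms, which satisfies \eqref{eq:MC}. The idempotent terms of the usual definition are absorbed in the differential of $V$, and infinite sums are allowed. Reading off the coefficient of each $b$, we see that this is precisely a right differential $C$-module. Likewise, type $D$ structures over $A$ are $C_0$-modules. Since $w$ is central, the operator
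$$f\longmapsto\mathbf df+\delta_Vf-(-1)^{|f|}f\delta_{V'}$$
is a differential on $\Mor_B(V,V')$.

\begin{lem}\label{l:rhom}
$\Mor_B(V,V')$ computes $R\Hom_C(V,V')$, and $\Mor_A(V,V')$ computes $R\Hom_{C_0}(V,V')$. Restriction corresponds to projection onto winding number zero.
\end{lem}

\begin{proof}
Let $X$ be the span of the generators of $C$. As $C$ is a tensor algebra, there is an exact sequence of differential modules
$$0\to V\otimes X\otimes C\to V\otimes C\to V\to0,$$
with tensor products over the idempotents. The ordering of the generators filters the first term by modules induced from complexes of free $R$-modules. Since $R$ is a principal ideal domain, the first two terms are therefore homotopically projective. Applying $\Hom_C(-,V')$ to the cone of the first map gives $\Mor_B(V,V')$. The construction is compatible with passing to $C_0$.
\end{proof}

For a right differential $A$-module $X$, we write $X\boxtimes V$ for the complex $\bigoplus_sX_s\otimes V_s$, with the differential twisted by $\delta_V$. We write $R_s$ for the rank one $A$-module, left or right, on which $1_s$ is the only diagram acting non-trivially.

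\subsection{The modules $E_{v,t}$}\label{ss:E}

Fix a vertex $v$ and a set $t$ of $k-1$ edges. For positions $a\le a'$ at $v$ with $e(a),e(a')\notin t$, let $\rho^t_{aa'}$ be the diagram with dotted edges $t$ and one further strand $(a,a')$. If $a=a'$ we mean the idempotent. Let $a_0$ be the first position in $[1,m_v]$ with $e(a_0)\notin t$. In $1_{t\cup e(a_0)}B$, the diagrams other than the $\rho^t_{a_0a}$ span a differential submodule. Denote the quotient by $\tilde E_{v,t}$, and its part of winding number zero by $E_{v,t}$. If there is no such $a_0$, both are zero.

Thus $E_{v,t}$ is a right $A$-module with zero differential. It has a basis $\epsilon_a$ indexed by the $a\in[1,m_v]$ with $e(a)\notin t$, and $\epsilon_a\rho^t_{aa'}=\pm\epsilon_{a'}$. All other diagrams annihilate $\epsilon_a$. Any module with this description is generated by $\epsilon_{a_0}$, and so is isomorphic to $E_{v,t}$ up to a shift of parity.

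\begin{lem}\label{l:necessary}
If $V$ is a curved type $D$ structure and $v$ is open, then $E_{v,t}\boxtimes V$ is acyclic.
\end{lem}

\begin{proof}
The element $w$ acts on $\tilde E_{v,t}$ by adding one full turn to the strand. It is central, so it gives an isomorphism of $A$-modules from $E_{v,t}$ onto the part $E'$ of winding number one. Twisting the differential of $\tilde E_{v,t}\otimes V$ by $\delta_V$ gives an operator $\mathcal D=\mathcal D_0+\mathcal D_1+\cdots$, where $\mathcal D_j$ raises the winding number by $j$. By \eqref{eq:MC}, $\mathcal D_0\mathcal D_1+\mathcal D_1\mathcal D_0=\pm w$. So the isomorphism $w:E_{v,t}\boxtimes V\to E'\boxtimes V$ is null-homotopic.
\end{proof}

The next proposition is the key combinatorial step.

\begin{prop}\label{p:filter}
For $j\ge1$, the differential $A$-bimodule $B_j$ has a finite filtration whose quotients are, up to parity, of the form $R_s\otimes E_{v,t}$ with $v$ open.
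\end{prop}

\begin{proof}
The bimodule $B_j$ splits according to the total winding number at each vertex. Fix a summand, and a vertex $v$ at which this number is positive. Represent every moving strand so that its final position lies in $[1,m]$, where $m$ is the valence of its vertex. Among the moving strands of a diagram at $v$, call the one with the smallest initial position the \emph{leading} strand. It has the form $(i,a)$ with $i\le0$. Let $t$ be the set of final edges of the other $k-1$ strands, including the dotted ones.

We may replace $a$ by any position in $[1,m_v]$ whose edge is not in $t$. The result is again a diagram, and the modified strand is still leading. So the diagrams fall into families $\{b(a)\}$ indexed like the basis of $E_{v,t}$. To a diagram we attach five integers:
\begin{enumerate}
\item the number of moving strands;
\item minus the sum of the initial positions of the moving strands;
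\item the initial position $i$ of the leading strand;
\item the sum of the final positions of the non-leading moving strands;
\item minus the number of crossings among the non-leading moving strands.
\end{enumerate}
This tuple is constant on each family. We order tuples lexicographically. We claim that the tuple strictly increases under $\partial$ and under multiplication on either side by a non-idempotent diagram of $A$, with the single exception
\begin{equation}\label{eq:mainmove}
b(a)\,\rho^t_{aa'}=\pm b(a').
\end{equation}

Any operation which sets a dotted edge in motion increases (1). We may therefore assume that only moving strands are affected. Left multiplication keeps the final positions and lowers some initial position, so it increases (2). Right multiplication keeps the initial positions, because diagrams in $A$ keep the final positions within $[1,m]$. It increases (4) unless only the leading strand moves, which is the case \eqref{eq:mainmove}. The product in \eqref{eq:mainmove} is non-zero. Indeed, every other strand ending between $a$ and $a'$ starts after $i$, so it does not yet cross the leading strand.

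Now consider the resolution of a crossing between two moving strands with representatives $(p,p')$ and $(q,q')$ as above. After exchanging their names if necessary, the crossing has the form
$$p+rm<q,\qquad p'+rm>q'$$
for some integer $r$. Necessarily $r\ge0$, and so $p<q$. The new strands are $(p+rm,q')$ and $(q-rm,p')$. Hence (2) is unchanged, and both new initial positions are at least $p$. There are three cases.
\begin{itemize}
\item Neither strand is leading. Then the leading strand, (3) and (4) are unchanged, and (5) increases.
\item One of them is leading, necessarily $(p,p')$, and $r>0$. Then both new initial positions exceed $p=i$, so (3) increases.
\item The strand $(p,p')$ is leading and $r=0$. Then (3) is unchanged, and the final position of the other strand goes from $q'$ to $p'>q'$. So (4) increases.
\end{itemize}
This proves the claim. Filtering by the tuple, each family spans a summand of the associated graded bimodule. It has zero differential, trivial left action, and right action \eqref{eq:mainmove}.
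\end{proof}

\subsection{Proof of Theorem \ref{thm:extend}}

Necessity is Lemma \ref{l:necessary}. Let $V,V'$ be type $D$ structures over $A$, and suppose that $E_{v,t}\boxtimes V'$ is acyclic for all open $v$ and all $t$. Let $\Mor_j(V,V')$ be the part of $\Mor_B(V,V')$ of winding number $j$, with the differential $D_0$ defined by the structures over $A$. By Proposition \ref{p:filter}, for $j\ge1$ this complex has a finite filtration with quotients $\Hom_R(V_s,E_{v,t}\boxtimes V')$. Therefore
\begin{equation}\label{eq:acyclic}
\Mor_j(V,V')\text{ is acyclic for all }j\ge1.
\end{equation}

Take $V'=V$, with structure $\delta_0$. We seek odd elements $\delta_j\in\Mor_j(V,V)$ such that $\sum_j\delta_j$ satisfies \eqref{eq:MC}. This means
$$D_0\delta_1=w,\qquad D_0\delta_j=-\sum_{0<i<j}\delta_i\delta_{j-i}\quad(j\ge2).$$
The element $w$ is closed for $D_0$. If the equations hold below $j$, then applying $D_0$ to the $j$-th right-hand side gives $\delta_{j-1}w-w\delta_{j-1}=0$, since the triple products cancel. By \eqref{eq:acyclic} we can solve the equations in turn.

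Next let $V,V'$ be curved type $D$ structures. The kernel of $\Mor_B(V,V')\to\Mor_A(V,V')$ is complete for the filtration by winding number. Its graded pieces are acyclic by Lemma \ref{l:necessary} and \eqref{eq:acyclic}, so the kernel is acyclic. Finally, suppose that $V$ and $V'$ extend the same structure over $A$. The identity then lifts to a closed morphism of the form $1+(\text{terms of positive winding number})$, and such a morphism is invertible. \qed

\medskip
The argument applies without change to ungraded modules in characteristic $2$.

\section{The algebra $C$ and the wrapped Fukaya category}\label{s:fuk}

\subsection{Input from Floer theory}\label{ss:input}

We compute $\hom(L,L')$ by wrapping the arcs of $L$ along the orientation of $\partial F$. For a stop $z$, let $\lambda_z$ be a small arc cutting off $z$. We use the following results; see \cite[\S1.1]{DJL} for their formulation over a general ring, and \cite{SZ} for Liouville sector structures on symmetric products.

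\medskip\noindent
\textbf{(F1)} (Auroux \cite[Theorems 1.2 and 1.3]{Au1}, \cite[Theorem 1 and Proposition 11]{Au2}.) The products of $k$ arcs from a full collection generate $\W(\Sym^kF,Z)$. Suppose instead that $\gamma$ is a collection of disjoint arcs such that every component of $F\setminus\gamma$ contains a stop. Then, for suitable perturbations, the Floer complexes between the $D_s(\gamma)$ have as basis the strand diagrams on $\partial F\setminus Z$. No discs contribute to the higher products. Each term in the mod $2$ differential or product of the strands algebra comes from a single regular disc, whose domain lies near the arcs and the relevant boundary intervals, and there are no other contributions.

\medskip\noindent
\textbf{(F2)} (Stop removal \cite[\S1.1.3]{DJL}, \cite[Theorem 1.20]{GPS}.) Let $z\in Z$, and let $\gamma$ be disjoint from $\lambda_z$ and full for $Z\setminus\{z\}$. Then $\W(\Sym^kF,Z\setminus\{z\})$ is, up to direct summands, the quotient of $\W(\Sym^kF,Z)$ by the objects $\lambda_z\times D_t(\gamma)$ with $|t|=k-1$. The quotient functor takes each product of arcs to itself.

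\medskip
We will also need the following observation.

\begin{lem}\label{l:rankone}
Suppose that every component of $F\setminus\gamma$ contains a stop. Let $L$ be a product of arcs. Suppose that the Floer complexes from $L$ to some given set of objects $D_s(\gamma)$ have only one generator in total. Then all $A_\infty$-operations on this generator which involve a non-idempotent diagram vanish.
\end{lem}

\begin{proof}
Consider a disc with this generator as input and as output, and with further inputs $b_1,\dots,b_r$. Its boundary is null-homologous in $H_1(\Sym^kF)=H_1(F)$, and all the Lagrangians are contractible. So the chords of the $b_i$, joined by paths in the arcs $\gamma$, bound a $2$-chain in $F$. This chain has multiplicity zero in every region, since every region contains a stop. Hence the chords have total multiplicity zero, and all the $b_i$ are idempotents.
\end{proof}

\subsection{Uniqueness of signs}

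A \emph{sign refinement} of $A$ is a differential ring with the diagrams as basis and graded by $\det\sigma_b$, whose structure constants lie in $\{0,\pm1\}$ and reduce mod $2$ to those of $A$.

\begin{prop}\label{p:signs}
Suppose $\Gamma$ has a single vertex, which is not open. Then every sign refinement of $A$ becomes the algebra of \S\ref{ss:signs}, for some $Q$, after changing the signs of some basis elements.
\end{prop}

\begin{proof}
Compare the given refinement with the one for $Q=0$. For pure diagrams with $ff'\ne0$, let $\varepsilon(f,f')\in\Z/2$ be the discrepancy between the signs of the corresponding product of diagrams. Define $\varepsilon(f\to f_1)$ similarly when $f_1$ is a term of $\partial f$. We first find a function $h$ on pure diagrams such that
\begin{equation}\label{eq:h}
\varepsilon(f,f')=h(f)+h(f')+h(ff'),\qquad\varepsilon(f\to f_1)=h(f)+h(f_1).
\end{equation}

Among the sections of a given size using a given set of edges, there is one, $S_0$, which is smallest in every coordinate. It is obtained by taking the earliest half-edges available. Hence there is a unique crossingless diagram $S_0\to S$ for every such section $S$. For a crossingless $f:S\to T$, put $h(f)=\varepsilon(S_0\to S,f)$. Products of composable crossingless diagrams are non-zero, so associativity gives the first equation of \eqref{eq:h} for them.

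For a general $f$, choose a chain of resolutions from $f$ to the crossingless diagram $S\to T$, and define $h(f)$ by the second equation. The result does not depend on the chain. Indeed, by shellability \cite{BW}, any two maximal chains in a Bruhat interval are related by changing one element at a time. An interval of length two has exactly two maximal chains, and they have the same discrepancy because $\partial^2=0$ in both refinements.

The first equation now follows by induction on the number of crossings of $ff'$. If there is a crossing, choose a term of $\partial(ff')$. It arises from exactly one term of $\partial f$ or of $\partial f'$, and comparing the two Leibniz rules reduces the equation to one with fewer crossings.

It remains to make $h$ independent of the locations of the horizontal strands. Let $e^+$ and $e^-$ be the head and tail of an edge $e$. If $f:S\to T$ has $k-1$ strands and its sections avoid $e$, put
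$$\eta_e(f)=h(f\cup e^+)+h(f\cup e^-),$$
where we have added a horizontal strand. The discrepancies do not depend on the location of that strand. So by \eqref{eq:h}, $\eta_e$ is additive in products and unchanged by resolutions. Using the smallest section avoiding $e$, we can therefore write $\eta_e(f)=\theta_e(S)+\theta_e(T)$ for some function $\theta_e$ on sections. For a section $U$ of size $k-2$ avoiding two edges $e\neq e'$, put
$$\kappa_{ee'}(U)=\sum_\pm\theta_e(U\cup e'^\pm)+\sum_\pm\theta_{e'}(U\cup e^\pm).$$
Given a diagram $U\to U'$, sum $h$ over the four ways of adding horizontal strands on $e$ and $e'$. Computing this sum in two ways gives $\kappa_{ee'}(U)=\kappa_{ee'}(U')$. As there is a smallest $U$, the function $\kappa_{ee'}$ is constant.

Now replace the form $0$ by $Q$. We can then replace $h(f)$ by $h(f)+Q(\pi S,[f])$, as one checks in \eqref{eq:h}. This adds $Q(e,\pi S)$ to $\theta_e(S)$, and so adds $Q(e,e')+Q(e',e)$ to $\kappa_{ee'}$. Choose $Q$ so that all the $\kappa_{ee'}$ become zero. The sections over a fixed set of $k$ edges are the vertices of a cube, and $\theta$ is now a $1$-cocycle on each such cube. Hence there is a function $\phi$ with
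$$\theta_e(S)=\phi(S\cup e^+)+\phi(S\cup e^-).$$
The function $h(f)+\phi(S)+\phi(T)$ still satisfies \eqref{eq:h}, and all its $\eta_e$ vanish. It therefore depends only on the diagram containing $f$, and gives the required change of signs.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We add stops, compute the resulting category, and remove the stops by means of Theorem \ref{thm:extend}.

\medskip\noindent
\textbf{Step 1: Adding stops.}
On each boundary circle without a stop, place a new stop, and add to $\alpha$ a small arc cutting it off. Then place a stop in each disc which still has none. Call the resulting data $Z^+$ and $\alpha^+$, and put $\W^+=\W(\Sym^kF,Z^+)$. The dual graph $\Gamma^+$ is obtained from $\Gamma$ by attaching leaves, and it has no open vertices. Denote its strands algebra by $A^+$ and the cobar construction by $C^+$. The new stops correspond to the new leaves and to the open vertices of $\Gamma$. We use them to fix the linear orders at those vertices, and hence $A$ and $C_0$.

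Let $\gamma=\{\gamma_i\}$ be the arcs dual to $\alpha^+$. Thus $\gamma_i$ crosses $\alpha^+_i$ once, misses the other arcs of $\alpha^+$, and ends just after the stops of the two adjacent discs. The ends following the stop $z_v$ lie on a short interval $I_v$, in the order of the half-edges at $v$. The graph $\Gamma^+$ is a spine of $F$, and every boundary circle has a stop. So every component of $F\setminus\gamma$ is a disc with exactly one stop. By (F1), the $D_s(\gamma)$ generate $\W^+$, and over $\Z$ their endomorphism algebra is a sign refinement of $A^+$. (The intersection sign of the generator $b$ is $\det\sigma_b$.)

To identify the signs, attach bands to $\partial F$ which join the intervals $I_v$ end to end. In the enlarged surface all the arcs $\gamma_i$ end on one interval, and every region still contains a stop. By (F1) and Proposition \ref{p:signs}, the Floer algebra there is the signed strands algebra for some $Q$. The Floer algebra for $F$ is the subalgebra of diagrams which do not cross the bands, since it counts the same discs with the same orientations. It is therefore $A^+$, with the signs given by $Q$. We use the restriction of $Q$ for $\Gamma$.

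\medskip\noindent
\textbf{Step 2: Koszul duality.}
The contravariant functor
$$\Y(L)=\bigoplus_s\hom(L,D_s(\gamma))$$
from $\W^+$ to right $A^+$-modules is cohomologically full and faithful, because the $D_s(\gamma)$ generate. When the ends of $\alpha^+$ are wrapped, they never reach the intervals $I_v$. So $\Y(D_s(\alpha^+))$ has a single generator, and by Lemma \ref{l:rankone} it is $R_s$.

Let $X$ be an $A^+$-module of finite rank with zero differential. It is filtered by the modules $R_s$, and $X\boxtimes C^+$ is a twisted complex of the left modules $C^+1_s$. Since $C^+$ is the graded dual of the bar construction of $A^+$, morphisms $X\boxtimes C^+\to X'\boxtimes C^+$ are the $A_\infty$-morphisms $X\to X'$ with finitely many non-zero components.

We claim that these compute $R\Hom(X,X')$. It suffices to treat $X=R_s$ and $X'=R_t$. Then the first complex is $1_sC^+1_t$, which is the direct sum of its pieces of each length, and $R\Hom(R_s,R_t)$ is the product of the same pieces. The cohomology of the product is that of $\hom(D_t(\alpha^+),D_s(\alpha^+))$. This is finitely generated, since every boundary circle has a stop. So all but finitely many pieces are acyclic, which proves the claim.

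The $D_s(\alpha^+)$ generate $\W^+$ by (F1). Dualizing, we obtain an equivalence between $\W^+$ and perfect right $C^+$-modules which takes $D_s(\alpha^+)$ to $1_sC^+$. If $\Y(L)\simeq X$ with $X$ as above, then $L$ goes to the dual of $X\boxtimes C^+$. For every $C^+$-module $V$ we thus have
\begin{equation}\label{eq:corep}
R\Hom_{C^+}(L,V)\simeq X\boxtimes V.
\end{equation}

\medskip\noindent
\textbf{Step 3: The linking objects.}
Let $z=z_v$, $\lambda=\lambda_z$ and $L=\lambda\times D_t(\alpha^+)$. We show that, up to parity,
\begin{equation}\label{eq:link}
\Y(L)\simeq E^+_{v,t},
\end{equation}
where the right-hand side is the module of \S\ref{ss:E} for $\Gamma^+$.

Add one more stop $z'$, just before the first end of $\lambda$, and call the resulting category $\W'$. By (F2), $\W^+$ is the quotient of $\W'$ by the objects $\lambda_{z'}\times D_{t'}(\gamma)$. By (F1), applied to $\gamma\cup\{\lambda_{z'}\}$, these have no morphisms to the $D_s(\gamma)$: chords leaving $\lambda_{z'}$ are blocked by $z'$ and $z$. So we may compute $\Y(L)$ in $\W'$. The discs among the $D_s(\gamma)$ are the same in the two categories.

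In $\W'$ we can apply (F1) to $\gamma\cup\{\lambda\}$. The endomorphism algebra $A'$ of the objects $\lambda\times D_{t'}(\gamma)$ is spanned by the diagrams in which $\lambda$ is dotted. The bimodule
$$\mathcal E=\bigoplus_{t',s}\hom(\lambda\times D_{t'}(\gamma),D_s(\gamma))$$
is spanned by the diagrams in which one strand runs from the bottom of $I_v$ to some position $a$. That strand crosses exactly those strands on $I_v$ which end below $a$. So each such diagram factors uniquely as a diagram in $A'$ followed by the diagram $\epsilon_{t',a}$ in which the other edges $t'$ are dotted. Moreover, $\partial\epsilon_{t',a}$ is a sum of products of non-idempotent diagrams in $A'$ with elements $\epsilon_{t'',p}$, $p<a$. Thus $\mathcal E$ is semi-free over $A'$, and $R_t\otimes_{A'}\mathcal E\cong E^+_{v,t}$.

Both $\alpha^+$ and $\gamma$ are full for $(Z^+\setminus\{z\})\cup\{z'\}$. By (F2), the object $L$ is therefore split-generated in $\W'$ by the $\lambda\times D_{t'}(\gamma)$. It follows that
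$$\Y(L)\simeq\Big(\bigoplus_{t'}\hom(L,\lambda\times D_{t'}(\gamma))\Big)\otimes^{\mathbb L}_{A'}\mathcal E .$$
The first factor has a single generator. Indeed, because of $z'$, the only wrapped arc of $L$ meeting $\lambda$ is $\lambda$ itself, and it does so once. The remaining components must be the points $\alpha_i^+\cap\gamma_i$ with $i\in t$. By Lemma \ref{l:rankone} the first factor is $R_t$, which proves \eqref{eq:link}.

\medskip\noindent
\textbf{Step 4: Removing the stops.}
Consider the homomorphism $C^+\to C_0\subset C$ which kills the idempotents containing a new edge. We claim that restriction $D(C)\to D(C^+)$ of derived categories is fully faithful. We also claim that its essential image consists of those $V$ for which $E^+_{v,t}\boxtimes V$ is acyclic for all $t$ and all new stops $z_v$.

The algebra $A$ is the truncation of $A^+$ by the idempotents containing no new edge. Hence $D(C_0)\to D(C^+)$, which is extension by zero, is fully faithful by Lemma \ref{l:rhom}. If $v$ is a new leaf with edge $e$, then $E^+_{v,t}\boxtimes V$ is $V_{t\cup e}$ when $e\notin t$, and is zero otherwise. So the conditions at the leaves say that $V_s$ is acyclic, hence contractible, whenever $s$ contains a new edge. Such components can be removed by homological perturbation, which terminates because the non-idempotent diagrams span a nilpotent ideal of $A^+$. These conditions therefore describe the essential image of $D(C_0)$.

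For a $C_0$-module $V$ and an open vertex $v$ of $\Gamma$, the complex $E^+_{v,t}\boxtimes V$ is zero if $t$ contains a new edge, and equals $E_{v,t}\boxtimes V$ otherwise. Both claims now follow from Theorem \ref{thm:extend} and Lemma \ref{l:rhom}.

By \eqref{eq:corep} and \eqref{eq:link}, the essential image of $D(C)$ is the right orthogonal of the compact objects $\lambda_z\times D_t(\alpha^+)$, for $z\in Z^+\setminus Z$. The left adjoint $-\otimes^{\mathbb L}_{C^+}C$ is thus the quotient by the localizing subcategory which they generate. By Neeman's theorem \cite{Ne}, it induces an equivalence, up to summands, from the quotient of $\W^+$ by these objects to perfect $C$-modules. By (F2), applied to one stop at a time, that quotient is $\W(\Sym^kF,Z)$. For $s\subseteq\{1,\dots,n\}$, the object $D_s(\alpha)$ corresponds to $1_sC^+$, which is sent to $1_sC$. This proves the theorem. \qed

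\section{Vanishing of the fully wrapped category}

We prove Theorem \ref{thm:vanish}. Take $Z=\emptyset$, and $n=2g+\nu-1$ arcs cutting $F$ into a single disc. If $k>n$ there are no generators, and the category is zero. Otherwise we apply Theorem \ref{thm:main} to a graph with one open vertex $v$ and $n$ loops. To prove non-vanishing over both rings, it suffices to find a $C$-module over $\Z/2$ with non-zero homology.

\medskip\noindent
\textbf{The case $k<n$.}
Fix a set $u$ of $k+1$ edges. Let $V$ have zero differential and a basis $y_a\in V_{u\setminus e(a)}$, indexed by the half-edges $a$ of the edges in $u$. For two such half-edges with $e(p)\ne e(a)$, let $\rho_{pa}$ be the diagram with the shortest strand from $p$ to $a$ and with dotted edges $u\setminus\{e(p),e(a)\}$. Put
$$\delta(y_a)=\sum_{p}\rho_{pa}\otimes y_p .$$
The coefficient of $y_q$ in $\delta^2(y_a)$ is $\sum_p\rho_{pa}\rho_{qp}$.
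\begin{itemize}
\item If $q=a$, this sum is $1_{u\setminus e(a)}w$.
\item If $q$ is the other half of $e(a)$, every product is zero.
\item Suppose $e(q)\ne e(a)$. If $p$ lies on the way from $q$ to $a$, the product is the resolution of $\rho_{qa}$ at $p$. Otherwise the two strands cross twice and the product is zero. So the sum is $\partial\rho_{qa}$.
\end{itemize}
Thus \eqref{eq:MC} holds mod $2$, and $V$ is the required module.

\medskip\noindent
\textbf{The case $k=n$, $g=0$.}
We may choose the arcs so that the $i$-th loop has half-edges $2i-1$ and $2i$. Let $\rho_i$ be the diagram with the strand $(2i-1,2i)$ and all other edges dotted. Mod $2$ the $\rho_i$ are closed, commute, and have square zero. So $\sum_i\rho_i$ defines a type $D$ structure $V$ of rank one over $A$. Each $E_{v,t}\boxtimes V$ is the cone of an isomorphism, so $V$ extends by Theorem \ref{thm:extend}.

\medskip\noindent
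\textbf{The case $k=n$, $g\ge1$.}
Since the surface is not planar, there are two loops whose half-edges $a,a'$ and $c,c'$ satisfy $a<c<a'<c'$. Let $t$ consist of all edges except $e(a)$, and put $\rho=\rho^t_{aa'}$. Let $b$ be the resolution of $\rho$ at $c$, whose moving strands are $(a,c)$ and $(c,a')$. The diagram $b$ occurs in the differential of no diagram other than $\rho$, and it does not occur in $w$. In any factorization of $b$, the two intermediate positions lie in $[a,c]$ and $[c,a']$, and occupy the edges $e(a)$ and $e(c)$. They must be $a,c$ or $c,a'$, so one of the factors is an idempotent. Hence $dx_b=\pm x_\rho$.

For any $C$-module $V$, the complex $E_{v,t}\boxtimes V$ is the cone of $x_\rho$ acting on $V$, and it is acyclic by Lemma \ref{l:necessary}. So $x_\rho$ is both a quasi-isomorphism and null-homotopic, and $V$ is acyclic. Taking $V=C$ shows that the category is zero. \qed

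\section{Extending $\CFD$}

We now prove Theorem \ref{thm:CFD}, working over $\Z/2$ with $k=g$. Let $\mathcal H$ be a provincially admissible bordered Heegaard diagram for $Y$, with surface $\Sigma$. Deleting a neighborhood of the base point from $\partial\Sigma$ leaves an interval $I$. In this way $\mathcal H$ becomes a bordered sutured diagram in Zarev's sense, with $\widehat{BSD}(\mathcal H)=\CFD(Y)$. We call the rest of the boundary of such a diagram \emph{free}.

We use two facts from \cite{Za}. First, if $\mathcal H'$ is an admissible bordered sutured diagram with the opposite bordered boundary, then $\widehat{BSA}(\mathcal H')\boxtimes\CFD(Y)$ computes the sutured Floer homology of $\mathcal H'\cup\mathcal H$. Second, suppose that all regions of $\mathcal H'$ away from the free boundary are rectangles. Then $\widehat{BSA}(\mathcal H')$ is a differential module. Its differential counts empty rectangles away from $I$, and the action of the algebra counts collections of empty rectangles with one side on $I$.

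Fix a set $t$ of $g-1$ edges. We construct a diagram $\mathcal H_t$ with $\widehat{BSA}(\mathcal H_t)=E_{v,t}$. Start with $I\times[0,1]$, with bordered edge $I\times\{0\}$. Attach $2g$ bands along $I\times\{1\}$ according to the matching. The $\alpha$-arcs are the vertical segments over the $4g$ marked points, joined in pairs by the cores of the bands. Now consider the segment $I\times\{\frac12\}$ and the cocores of the bands labelled by $t$. Close up each of these $g$ arcs by attaching a $1$-handle at its two ends. This gives the $\beta$-circles, which we call $\beta_0$ and $\beta_i$, $i\in t$.

The only regions away from the free boundary are the rectangles below $\beta_0$ between consecutive vertical segments. There are no periodic domains, so $\mathcal H_t$ is admissible. Each $\beta_i$ with $i\in t$ meets the $\alpha$-arcs in a single point, on the $i$-th arc. So a generator is determined by a vertical segment $a$ with $e(a)\notin t$, on which $\beta_0$ is used. The rectangle between the segments $a<a'$ gives the action of $\rho^t_{aa'}$, and there are no other contributions. This is the module $E_{v,t}$.

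It remains to show that the sutured Floer homology of $\mathcal H_t\cup\mathcal H$ vanishes. The subsurface $\Sigma\cup(I\times[0,\frac12])$ is bounded by $I\times\{\frac12\}$ and an arc of the free boundary. It contains the $\beta$-circles of $\mathcal H$, and surgery along them turns it into a disc. Sliding $\beta_0$ twice over each of these circles therefore replaces $I\times\{\frac12\}$ by an arc parallel to the free boundary. After these handleslides, $\beta_0$ lies in a collar of a boundary circle and is disjoint from all the $\alpha$-curves.

The cocore of the handle of $\beta_0$ shows that $\beta_0$ does not occur in the boundary of any periodic domain. So the usual winding argument \cite{Ju} makes the diagram admissible by moving only the other curves, outside this collar. The resulting diagram has no generators. By the invariance of sutured Floer homology \cite{Ju}, the complex $E_{v,t}\boxtimes\CFD(Y)$ is acyclic.

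Theorem \ref{thm:extend} now gives the existence and uniqueness of the extension. It also identifies the morphism complex between two extensions with $\Mor_A(\CFD(Y_1),\CFD(Y_2))$, which computes $\widehat{HF}(-Y_1\cup Y_2)$ by \cite[Theorem 1]{LOT2}. \qed

\end{document}
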